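\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The dendriform Magnus and Fer formulas by conjugation]
      {The dendriform Magnus and Fer formulas\\ by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the pre-Lie Magnus formula of Ebrahimi-Fard and Manchon for the
solutions of $X=\un+\lambda a\prec X$ and $Y=\un-\lambda Y\succ a$ in a dendriform algebra.
A single commutation rule between left multiplications is exponentiated, and the resulting
operator identity is evaluated at the unit. This solves both equations. The same rule gives
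the pre-Lie Fer expansion.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sect:intro}

The theorems in this note are due to Ebrahimi-Fard and Manchon~\cite{EM}. Our contribution is
a simpler proof. Its idea is best seen in the classical problem from which these theorems
originate, the matrix differential equation:
\begin{equation}
\label{IVP}
   \dot\Phi(t)=\Psi(t)\Phi(t),\qquad \Phi(0)=1.
\end{equation}
Magnus~\cite{Magnus} wrote its solution as $\Phi=\exp(\Omega)$, where $\Omega(0)=0$ and:
\begin{equation}
\label{clMagnus}
   \dot\Omega=\sum_{m\ge0}\frac{B_m}{m!}\,\ad_\Omega^m(\Psi),
   \qquad\qquad \frac{z}{e^z-1}=\sum_{m\ge0}\frac{B_m}{m!}z^m .
\end{equation}
The $B_m$ are the Bernoulli numbers. Fer~\cite{Fer} wrote it instead as an infinite product
of exponentials. A well-known way to obtain (\ref{clMagnus}) is to conjugate the operator
$D=d/dt$. Since $[\Omega,D]=-\dot\Omega$, we have:
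\begin{equation}
\label{clConj}
   e^{\Omega}De^{-\Omega}=\exp(\ad_\Omega)(D)
   =D-\frac{\exp(\ad_\Omega)-1}{\ad_\Omega}(\dot\Omega).
\end{equation}
The left hand side annihilates $e^\Omega$, and (\ref{clMagnus}) says that the right hand side
is $D-\Psi$. The same device underlies the gauge action in differential graded Lie
algebras~\cite{GM}.

\medskip

Ebrahimi-Fard and Manchon extended both expansions to Loday's dendriform
algebras~\cite{Loday}. There (\ref{IVP}) is replaced by the pair of equations
$X=\un+\lambda a\prec X$ and $Y=\un-\lambda Y\succ a$. Their main theorem states that
$X=\exp^*(\Omega')$ and $Y=\exp^*(-\Omega')$, where $\Omega'$ obeys (\ref{clMagnus}) with a
pre-Lie product in place of the commutator. The series $\Omega'$ and its inverse had appeared
in the work of Agrachev and Gamkrelidze on formal flows~\cite{AG}. The theorem has since been
used, for example, to relate free, boolean and monotone cumulants~\cite{EP18}. See~\cite{EMQ}
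for a survey of the Magnus expansion.

The proof in~\cite{EM} starts from an integral representation of Duhamel type. It expands
this into a double series, evaluates beta integrals, and sums the result by means of the
identity $x^{*(n+1)}=\sum_{p+q=n}x^{*p}\succ x\prec x^{*q}$, which requires an induction. The
calculation is then repeated for $Y$, and a further one gives Fer's product. Another approach
is due to Chapoton and Patras~\cite{CP}, who derive the recursion for $\Omega'$ inside the
Guin--Oudom enveloping algebra~\cite{OG} of a free pre-Lie algebra. Their calculation is
brief, but it presupposes that construction. One must also identify the exponential of the
symmetric algebra with the solution of the linear equation, which is a separate theorem;
see~\cite{EP14} for the Rota--Baxter case.

\medskip

Our observation is that the argument (\ref{clConj}) survives in every dendriform algebra,
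although no derivative is available. The role of $D$ is played by the \emph{identity map}, and
the two sides of the conjugation use two different left multiplications:
\begin{equation}
\label{introFactor}
   \exp\bigl(L_\succ[\Omega']\bigr)\exp\bigl(-L_*[\Omega']\bigr)=\id-L_\prec[\lambda a].
\end{equation}
This follows from one line of dendriform algebra and the rule $e^{u+v}=e^ue^v$ for commuting
$u$ and $v$. Moving either exponential to the right hand side and evaluating at the unit gives
the formulas for $X$ and $Y$. No integral, summation identity, differential equation or
enveloping algebra is used. We have not found this argument in the literature. The closest
statement known to us is the solution of inhomogeneous dendriform equations in~\cite{EM2},
from which (\ref{introFactor}) can be read off once the Magnus formula is known; see
Remark~\ref{rmk:inhom}.

\medskip

Section~\ref{sect:dend} fixes the notation. The Magnus formula is proved in
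Section~\ref{sect:Magnus} and the Fer formula in Section~\ref{sect:Fer}. These three sections
rely on no outside result. In Section~\ref{sect:appl} we specialize to Rota--Baxter algebras
and return to (\ref{clConj}).


\section{Linear equations in dendriform algebras}
\label{sect:dend}

We work over a field $k$ of characteristic zero. A \emph{dendriform algebra}~\cite{Loday} is a
vector space $A$ with two bilinear products $\prec$ and $\succ$ such that, writing
$a*b:=a\prec b+a\succ b$:
\begin{align}
   (a\prec b)\prec c&=a\prec(b*c),\label{A1}\\
   (a\succ b)\prec c&=a\succ(b\prec c),\label{A2}\\
   a\succ(b\succ c)&=(a*b)\succ c.\label{A3}
\end{align}
Adding the three axioms shows that $*$ is associative. The left and right pre-Lie products of
$A$ are:
$$
   a\rhd b:=a\succ b-b\prec a,\qquad\qquad a\lhd b:=a\prec b-b\succ a=-\,b\rhd a.
$$
We shall need only these definitions, and not the pre-Lie identities.

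\begin{exam}
\label{ex:Riemann}
Let $F$ be the algebra of smooth matrix-valued functions on the real line, and put
$I(u)(t):=\int_0^tu(s)\,ds$. By integration by parts, $u\prec v:=uI(v)$ and $u\succ v:=I(u)v$
make $F$ a dendriform algebra. Here $u\rhd v=[I(u),v]$.
\end{exam}

We adjoin a unit $\un$ for $*$, write $\overline A:=A\oplus k\un$, and set for $a\in A$:
\begin{equation}
\label{unit}
   a\prec\un=\un\succ a=a,\qquad\qquad a\succ\un=\un\prec a=0.
\end{equation}
The expressions $\un\prec\un$ and $\un\succ\un$ are left undefined and will not occur. For
$a,b\in A$, axioms (\ref{A1}) and (\ref{A2}) remain true when $c=\un$: they read
$a\prec b=a\prec b$ and $a\succ b=a\succ b$.

All products are extended to formal power series in $\lambda$. For $x\in A[[\lambda]]$ we
consider the following operators on $\overline A[[\lambda]]$:
$$
   L_\prec[x](y):=x\prec y,\qquad L_\succ[x](y):=x\succ y,\qquad
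   L_*[x]:=L_\prec[x]+L_\succ[x].
$$
Thus $L_*[x](y)=x*y$. On $A[[\lambda]]$ we also have $L_\rhd[x](y):=x\rhd y$ and
$R_\lhd[x](y):=y\lhd x$, so that $R_\lhd[x]=-L_\rhd[x]$. If $x\in\lambda A[[\lambda]]$, each of
these operators raises the order in $\lambda$. Hence all series below converge
$\lambda$-adically. For such $x$ we put:
$$
   \exp^*(x):=\sum_{n\ge0}\frac{x^{*n}}{n!},\qquad\qquad
   W(x):=\frac{\exp(L_\rhd[x])-1}{L_\rhd[x]}(x)=\sum_{n\ge1}\frac{1}{n!}L_\rhd[x]^{n-1}(x).
$$
The map $W$ is that of Agrachev and Gamkrelidze~\cite{AG}.

Given $b\in\lambda A[[\lambda]]$, the equations to be solved in $\overline A[[\lambda]]$ are:
\begin{equation}
\label{eq:XY}
   X=\un+b\prec X,\qquad\qquad Y=\un-Y\succ b.
\end{equation}
Each of them expresses the coefficient of $\lambda^n$ of its unknown through the lower
coefficients. They therefore have unique solutions $X=X(b)$ and $Y=Y(b)$. The equations
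of~\cite{EM} are the case $b=\lambda a$ with $a\in A$.


\section{The Magnus formula}
\label{sect:Magnus}

\begin{thm}[Ebrahimi-Fard and Manchon]
\label{thm:Magnus}
Let $b\in\lambda A[[\lambda]]$, and let $X$ and $Y$ solve (\ref{eq:XY}). There is a unique
$\Omega'\in\lambda\overline A[[\lambda]]$ with $X=\exp^*(\Omega')$ and $Y=\exp^*(-\Omega')$.
It is the unique solution in $\lambda A[[\lambda]]$ of the recursion:
\begin{equation}
\label{rec1}
   \Omega'=\frac{L_\rhd[\Omega']}{\exp(L_\rhd[\Omega'])-1}(b)
          =\sum_{m\ge0}\frac{B_m}{m!}L_\rhd[\Omega']^m(b),
\end{equation}
or equivalently of:
\begin{equation}
\label{rec2}
   \Omega'=\frac{R_\lhd[\Omega']}{1-\exp(-R_\lhd[\Omega'])}(b)
          =\sum_{m\ge0}(-1)^m\frac{B_m}{m!}R_\lhd[\Omega']^m(b).
\end{equation}
\end{thm}

\begin{proof}
The two recursions agree because $R_\lhd=-L_\rhd$. They determine each coefficient from the
lower ones, so they have a unique solution $x\in\lambda A[[\lambda]]$. Inverting the power
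series in (\ref{rec1}) gives $W(x)=b$. Since $\exp^*$ is injective, with inverse the formal
logarithm, it suffices to show that $\exp^*(x)$ and $\exp^*(-x)$ solve (\ref{eq:XY}).

Put $P:=L_\succ[x]$ and $Q:=L_*[x]$. For any $k[[\lambda]]$-linear operator $T$ on
$\overline A[[\lambda]]$, put $\delta(T):=PT-TQ$. By (\ref{A2}) and (\ref{A1}), for
$c\in A[[\lambda]]$ and $y\in\overline A[[\lambda]]$:
$$
   x\succ(c\prec y)-c\prec(x*y)=(x\succ c-c\prec x)\prec y.
$$
Together with $P-Q=-L_\prec[x]$, this says:
\begin{equation}
\label{rule}
   \delta(\id)=-L_\prec[x],\qquad\qquad \delta\bigl(L_\prec[c]\bigr)=L_\prec[x\rhd c].
\end{equation}
The maps $T\mapsto PT$ and $T\mapsto TQ$ commute, so $e^\delta(T)=e^PTe^{-Q}$. Taking $T=\id$
and using (\ref{rule}), we get:
\begin{equation}
\label{factor}
   e^Pe^{-Q}=\sum_{n\ge0}\frac{\delta^n(\id)}{n!}=\id-L_\prec[W(x)]=\id-L_\prec[b].
\end{equation}
Now $P(\un)=0$, $Q^n(\un)=x^{*n}$, and $P^n(b)=x^{*n}\succ b$ by (\ref{A3}). Move one
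exponential in (\ref{factor}) to the other side and evaluate at $\un$:
\begin{align*}
   e^P&=(\id-L_\prec[b])\,e^Q
      &&\text{gives}& \un&=\exp^*(x)-b\prec\exp^*(x),\\
   e^{-Q}&=e^{-P}(\id-L_\prec[b])
      &&\text{gives}& \exp^*(-x)&=\un-\exp^*(-x)\succ b.
\end{align*}
These are the two equations (\ref{eq:XY}).
\end{proof}

\begin{rmk}
\label{rmk:inhom}
Inverting (\ref{factor}) gives $(\id-L_\prec[b])^{-1}=e^Qe^{-P}$. Hence, for
$c\in A[[\lambda]]$, the equation $Z=c+b\prec Z$ has the solution $Z=X*(Y\succ c)$. This
formula was found in~\cite[Section~3]{EM2} by direct verification.
\end{rmk}

\begin{rmk}
The proof of (\ref{factor}) uses the axioms only through the identity:
$$
   x\succ(c\prec y)-c\prec(x*y)=(x\rhd c)\prec y.
$$
This is one of the two axioms of the L-dendriform algebras of Bai, Liu and Ni~\cite{BLN}, in
which $*$ need not be associative. Thus the formula $X=\exp(L_*[\Omega'])(\un)$, with
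$\Omega'$ given by (\ref{rec1}), holds in those algebras as well.
\end{rmk}


\section{The Fer formula}
\label{sect:Fer}

Write $T_b:=\id-L_\prec[b]$, so that $X(b)$ is characterized by $T_b(X(b))=\un$. In the
previous section we conjugated $T_0=\id$. We now conjugate an arbitrary $T_b$.

\begin{lem}
\label{lem:gauge}
For $x,b\in\lambda A[[\lambda]]$ we have:
$$
   \exp\bigl(L_\succ[x]\bigr)\,T_b\,\exp\bigl(-L_*[x]\bigr)=T_{b'},
   \qquad\text{where}\quad b':=W(x)+\exp(L_\rhd[x])(b).
$$
\end{lem}

\begin{proof}
Define $\delta$ from $x$ as before. The rule (\ref{rule}) holds for every
$x\in\lambda A[[\lambda]]$. The left hand side is $e^\delta(\id)-e^\delta(L_\prec[b])$, and
(\ref{rule}) turns this into $\id-L_\prec[W(x)]-L_\prec[\exp(L_\rhd[x])(b)]$.
\end{proof}

The element $b'$ is the product of $W(x)$ and $b$ in the group of formal flows of~\cite{AG};
see~\cite[Section~4]{EP3} for this group in the dendriform setting. Fer's expansion comes from
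the choice $x=-b$, which cancels the leading term of $b'$.

\begin{thm}[Ebrahimi-Fard and Manchon]
\label{thm:Fer}
Let $b\in\lambda A[[\lambda]]$. Define $U'_0:=b$ and:
\begin{equation}
\label{recFer}
   U'_{n+1}:=\sum_{l>0}\frac{(-1)^l\,l}{(l+1)!}L_\rhd[U'_n]^l(U'_n),\qquad n\ge0.
\end{equation}
Then the solutions of (\ref{eq:XY}) are the convergent products:
$$
   X=\exp^*(U'_0)*\exp^*(U'_1)*\cdots,\qquad\qquad
   Y=\cdots*\exp^*(-U'_1)*\exp^*(-U'_0).
$$
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:gauge} with $U'_n$ in place of $b$ and with $x=-U'_n$. The coefficient of
$L_\rhd[U'_n]^l(U'_n)$ in $b'$ is $(-1)^l\bigl(\frac1{l!}-\frac1{(l+1)!}\bigr)$, so
$b'=U'_{n+1}$. Therefore:
$$
   T_{U'_n}\exp\bigl(L_*[U'_n]\bigr)=\exp\bigl(L_\succ[U'_n]\bigr)\,T_{U'_{n+1}}.
$$
The right hand side sends $X(U'_{n+1})$ to $\un$. It follows that
$X(U'_n)=\exp^*(U'_n)*X(U'_{n+1})$, and so:
$$
   X=\exp^*(U'_0)*\cdots*\exp^*(U'_{n-1})*X(U'_n).
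$$
By (\ref{recFer}) we have $U'_n\in\lambda^{2^n}A[[\lambda]]$, whence $X(U'_n)\to\un$. This
proves the formula for $X$. The formula for $Y$ follows, since $Y$ is the inverse of $X$ by
Theorem~\ref{thm:Magnus}.
\end{proof}


\section{Applications}
\label{sect:appl}

The formulas recovered in this section are known~\cite{EM}. They show what the factorization
(\ref{factor}) means in the standard examples.


\subsection{Rota--Baxter algebras}

Let $A$ be an associative algebra with unit $1$, and let $R$ be a linear map on $A$ satisfying
the Rota--Baxter relation of weight $\theta\in k$:
$$
   R(a)R(b)=R\bigl(R(a)b+aR(b)+\theta ab\bigr).
$$
Put $\wt R:=-\theta\,\id-R$. The products $a\prec b:=-a\wt R(b)$ and $a\succ b:=R(a)b$ are
dendriform~\cite{E}. Extend $R$ and $-\wt R$ to maps $\rho,\sigma:\overline A\to A$ by sending
$\un$ to $1$. The Rota--Baxter relation makes both maps algebra morphisms from
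$(\overline A,*)$ to $A$. Moreover $a\prec y=a\sigma(y)$ and $y\succ a=\rho(y)a$ for $a\in A$
and $y\in\overline A$. Applying $\sigma$ to the first equation of (\ref{eq:XY}) and $\rho$ to
the second yields the following.

\begin{cor}
Let $a\in A$, and let $\Omega'$ solve (\ref{rec1}) with $b=\lambda a$. Then
$\hat X:=\exp\bigl(-\wt R(\Omega')\bigr)$ and $\hat Y:=\exp\bigl(-R(\Omega')\bigr)$ satisfy:
$$
   \hat X=1-\lambda\wt R(a\hat X),\qquad\qquad \hat Y=1-\lambda R(\hat Ya).
$$
\end{cor}

The calculation leading to (\ref{factor}) can also be carried out inside $A[[\lambda]]$. For
$x\in\lambda A[[\lambda]]$, the map $c\mapsto R(x)c+c\wt R(x)$ equals $L_\rhd[x]$ and sends $1$
to $-\theta x$. Exponentiating it and taking $x=\Omega'$ gives:
$$
   \exp\bigl(R(\Omega')\bigr)\exp\bigl(\wt R(\Omega')\bigr)=1-\theta W(\Omega')=1-\theta\lambda a.
$$
This is Atkinson's factorization~\cite{Atkinson}, in the exponential form given in~\cite{EM}.
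It says nothing when $\theta=0$. One may regard (\ref{factor}) as an operator analogue of it
which keeps its content in every dendriform algebra.


\subsection{The classical expansion}

In Example~\ref{ex:Riemann} we have $R=I$ and $\theta=0$. To an element $y=\gamma\un+u$, with
$\gamma$ a scalar, attach the function $f:=\rho(y)=\gamma+I(u)$. Then $u=\dot f$, and:
$$
   T_b(y)=\gamma\un+(\dot f-bf).
$$
So $T_b$ records the initial value of $f$ together with $(D-b)f$, and $T_b(X)=\un$ is the
problem (\ref{IVP}) for $\Phi=\rho(X)$ and $\Psi=b$. Put $\Omega:=I(\Omega')$. The operator
$e^{-Q}$ replaces $f$ by $e^{-\Omega}f$, while $e^P$ fixes $\un$ and multiplies the component
in $F[[\lambda]]$ on the left by $e^\Omega$. Hence (\ref{factor}) becomes
$e^\Omega D(e^{-\Omega}f)=(D-\Psi)f$, which is the conjugation (\ref{clConj}). Finally
$L_\rhd[\Omega']=\ad_\Omega$, so (\ref{rec1}) is Magnus' equation (\ref{clMagnus}).


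\end{document}
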